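\documentclass[aps,pra]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\artanh}{\mathrm{artanh}}

\begin{document}

\title{Exact limits of resolution and disturbance in generalized quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each outcome of a generalized measurement defines a resolution and a disturbance for every observable. However, the known uncertainty relations for these quantities admit combinations that no measurement can produce. In this paper, the two resolutions and the two disturbances of an arbitrary pair of observables are shown to obey an arcsine relation. It is the complete condition on these four uncertainties and the commutator averages before and after the measurement, and it can raise Hofmann's resolution-disturbance limit by an arbitrarily large factor. For conjugate quadratures, it gives the exact set of attainable uncertainties, both for individual outcomes and for the worst-case errors of Busch, Lahti, and Werner. For qubits, where commutator bounds can be empty, the exact trade-off between any two observables is derived in terms of conditional entropies. This proves the noise-disturbance boundary conjectured by Abbott and Branciard.
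\end{abstract}

\maketitle

\section{Introduction}

The idea that a measurement of one property must disturb another is as old as the uncertainty principle \cite{Hei27}. It can be made quantitative in several ways. The relations of Ozawa \cite{Oza03} and Branciard \cite{Bra13} describe the effects of a measurement on a given input state, as does the recent relation of Ogo and Hofmann between back action and Bayesian updates \cite{Ogo26}. The measurement itself can instead be characterized by testing it on unknown eigenstates of the observables. In this way, Hofmann \cite{Hof03} defined a resolution $\delta A_m$ and a disturbance $\Delta B_m$ for each outcome $m$ and proved that
\begin{equation}
\label{eq:old}
\delta A_m\,\Delta B_m \geq \frac{1}{2}\left|\tr\{\hat R_m[\hat A,\hat B]\}\right|,
\end{equation}
where $\hat R_m$ is the retrodictive state of the outcome. Dressel and Nori extended this relation to general quantum instruments \cite{Dre14}. For position and momentum, product relations of the same form hold for worst-case errors \cite{App98,Bus13}.

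Relation (\ref{eq:old}) leaves two questions open. First, a measurement resolves and disturbs both observables at once, and all four uncertainties matter in eavesdropping and teleportation \cite{Hof03,Ral00}. Which combinations are possible? For field quadratures, Andersen {\it et al.} \cite{And06} and Sabuncu {\it et al.} \cite{Sab07} found the optimal trade-off when both quadratures are treated symmetrically. Their results show that product relations are not sufficient, but they do not cover four independent uncertainties or general observables.

Second, the right side of (\ref{eq:old}) vanishes for many important qubit measurements. Buscemi {\it et al.} \cite{Bus14} obtained a nonzero limit by evaluating the same eigenstate tests with conditional entropies. Their bound is not tight. A stronger qubit relation proposed in Ref.~\cite{Sul15} was disproved by Abbott and Branciard \cite{Abb16}, who conjectured that the true boundary for complementary observables is reached by a family of three-outcome measurements. These measurements have been realized with neutron spins \cite{Spo21}, but their optimality appears to have remained unproved.

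In this paper, both questions are answered. The four uncertainties of an outcome are represented by four vectors, and the angles between these vectors give a necessary and sufficient relation that strengthens (\ref{eq:old}). For quadratures, this relation is extended to worst-case errors, and every combination it allows is realized by teleportation. Finally, the exact entropic trade-off is derived for all pairs of qubit observables, and the conjecture of Abbott and Branciard is proved.

\section{Estimates and changes of physical properties}
\label{sec:def}

Let the outcome $m$ be described by operators $\hat M_{mk}$, where $k$ labels alternatives that the meter does not distinguish and $\sum_{m,k}\hat M_{mk}^\dagger\hat M_{mk}=\hat 1$. The Hilbert space is finite dimensional, except in Sec.~\ref{sec:cv}. With $T_m=\sum_k\tr\{\hat M_{mk}^\dagger\hat M_{mk}\}>0$, the outcome defines two statistical operators,
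\begin{equation}
\hat R_m=\frac{1}{T_m}\sum_k\hat M_{mk}^\dagger\hat M_{mk},
\qquad
\hat R_m'=\frac{1}{T_m}\sum_k\hat M_{mk}\hat M_{mk}^\dagger .
\end{equation}
For a completely random input, $\hat R_m$ summarizes what $m$ reveals about the input, and $\hat R_m'$ is the output state.

The definitions of resolution and disturbance are those of Refs.~\cite{Hof03,Dre14}. Suppose that the input is drawn uniformly from an eigenbasis $|A_i\rangle$ of $\hat A$. The best estimate of the eigenvalue and its mean square error are
\begin{equation}
A_m=\tr\{\hat R_m\hat A\},\qquad
\delta A_m^2=\tr\{\hat R_m(A_m-\hat A)^2\}.
\end{equation}
If $\hat A$ is measured precisely in the output, with result $A_f$, the mean square change is
\begin{equation}
\Delta A_m^2=\frac{1}{T_m}\sum_{k,i,f}|\langle A_f|\hat M_{mk}|A_i\rangle|^2(A_f-A_i)^2 .
\end{equation}
The same definitions apply to $\hat B$. The commutator has the averages
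\begin{equation}
C_m=\frac{1}{2i}\tr\{\hat R_m[\hat A,\hat B]\},\qquad
C_m'=\frac{1}{2i}\tr\{\hat R_m'[\hat A,\hat B]\}
\end{equation}
before and after the measurement. Both can be found from an eigenstate test of the observable $[\hat A,\hat B]/2i$. In this notation, the relations of Ref.~\cite{Hof03} read
\begin{equation}
\label{eq:pairs}
\delta A_m\,\delta B_m\geq|C_m|,\qquad
\delta A_m\,\Delta B_m\geq|C_m|,\qquad
\Delta A_m\,\delta B_m\geq|C_m| .
\end{equation}

In order to treat the four uncertainties together, the list $M=(\hat M_{mk})_k$ can be regarded as a unit vector in the space of operator lists, with inner product $(X,Y)=\sum_k\tr\{\hat X_k^\dagger\hat Y_k\}/T_m$. Consider the vectors
\begin{align}
u_1&=A_mM-M\hat A, & v_1&=B_mM-M\hat B,\nonumber\\
u_2&=\hat AM-M\hat A, & v_2&=\hat BM-M\hat B .
\label{eq:vectors}
\end{align}
The matrix elements of $u_2$ in the eigenbasis of $\hat A$ are $(A_f-A_i)\langle A_f|\hat M_{mk}|A_i\rangle$, and likewise for $v_2$. The lengths of the vectors are therefore
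\begin{equation}
\label{eq:lengths}
\|u_1\|=\delta A_m,\quad \|u_2\|=\Delta A_m,\quad
\|v_1\|=\delta B_m,\quad \|v_2\|=\Delta B_m .
\end{equation}

Multiplication by an observable from the left or from the right is a Hermitian map on this space. Any two Hermitian maps satisfy
\begin{equation}
\label{eq:im}
\mathrm{Im}\,(S_1M,S_2M)=\frac{1}{2i}\,(M,[S_1,S_2]M).
\end{equation}
Left multiplications commute with right multiplications. The commutator of the left multiplications by $\hat A$ and $\hat B$ maps $M$ to $[\hat A,\hat B]M$, and that of the right multiplications maps $M$ to $-M[\hat A,\hat B]$. It follows that
\begin{align}
\mathrm{Im}\,(u_1,v_1)=\mathrm{Im}\,(u_1,v_2)=\mathrm{Im}\,(u_2,v_1)&=-C_m,\nonumber\\
\mathrm{Im}\,(u_2,v_2)&=C_m'-C_m .
\label{eq:products}
\end{align}
The relations (\ref{eq:pairs}) follow by applying the Cauchy-Schwarz inequality to each pair separately. However, the pairs share their vectors, and this imposes a further restriction.

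\section{Joint limit of resolutions and disturbances}
\label{sec:main}

In the following, the four uncertainties are taken to be nonzero, which is automatic if $C_m\neq0$. It is then possible to define
\begin{equation}
\label{eq:c}
c_{11}=\frac{C_m}{\delta A_m\delta B_m},\quad
c_{12}=\frac{C_m}{\delta A_m\Delta B_m},\quad
c_{21}=\frac{C_m}{\Delta A_m\delta B_m},\quad
c_{22}=\frac{C_m-C_m'}{\Delta A_m\Delta B_m}.
\end{equation}
As in Branciard's geometric treatment of measurement errors \cite{Bra13}, the complex space can be viewed as a Euclidean space with scalar product $\mathrm{Re}\,(X,Y)$. By Eqs.~(\ref{eq:lengths}) and (\ref{eq:products}), the unit vectors $e_i=u_i/\|u_i\|$ and $f_j=iv_j/\|v_j\|$ have the scalar products $c_{ij}$. The angle between $e_i$ and $f_j$ is thus $\theta_{ij}=\pi/2-\alpha_{ij}$, where
\begin{equation}
\alpha_{ij}=\arcsin c_{ij}.
\end{equation}

The points $e_1,f_1,e_2,f_2$ form a quadrilateral on the unit sphere, so no side can exceed the sum of the other three. For example, $\theta_{22}\leq\theta_{21}+\theta_{11}+\theta_{12}$ gives $\alpha_{11}+\alpha_{12}+\alpha_{21}-\alpha_{22}\leq\pi$. The same argument applies to each side. It also applies after both $f_j$ are reversed, which changes the signs of all $\alpha_{ij}$. Every outcome of every measurement therefore obeys
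\begin{equation}
\label{eq:main}
|c_{ij}|\leq1,\qquad
\left|\alpha_{11}+\alpha_{12}+\alpha_{21}+\alpha_{22}-2\alpha_{ij}\right|\leq\pi
\qquad(i,j=1,2).
\end{equation}
This condition on scalar products is familiar from the characterization of quantum correlations in Bell tests by Tsirelson, Landau, and Masanes \cite{Tsi87,Lan88,Mas03}. Here, inverse uncertainty products take the place of the correlations.

The converse is proved in Appendix~\ref{app:construct}. {\it For any four positive numbers $\delta A_m,\delta B_m,\Delta A_m,\Delta B_m$ and any real $C_m,C_m'$ that satisfy (\ref{eq:main}), there are two observables and a measurement outcome of a finite dimensional system with exactly these values.} Consequently, no stronger relation between the six quantities can hold for all observables.

For comparison with (\ref{eq:old}), let $C_m\neq0$ and choose the sign of $\hat B$ so that $C_m>0$. Relation (\ref{eq:main}) implies $0<\alpha_{12}\leq\pi-\Theta_m$, where
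\begin{equation}
\Theta_m=\max\left\{\frac{\pi}{2},\;\alpha_{11}+\alpha_{21}-\alpha_{22}\right\}.
\end{equation}
Taking the sine gives
\begin{equation}
\label{eq:improved}
\delta A_m\,\Delta B_m\geq\frac{1}{\sin\Theta_m}\;\frac12\left|\tr\{\hat R_m[\hat A,\hat B]\}\right| .
\end{equation}
This limit is never lower than (\ref{eq:old}), and it is strictly higher whenever $\Theta_m>\pi/2$. The output average $C_m'$ is indispensable for such an improvement. Unit vectors can be chosen with any three scalar products $c_{11},c_{12},c_{21}$ in $[-1,1]$, and they then define an admissible $c_{22}$. By the converse above, nothing beyond (\ref{eq:pairs}) can be said if $C_m'$ is unrestricted.

In many cases $C_m'=C_m$. This holds if the commutator is a constant. It also holds for arbitrary observables if each $\hat M_{mk}$ commutes with its adjoint, as in nondemolition measurements of a nondegenerate observable and in all measurements with Hermitian measurement operators. Then $\alpha_{22}=0$ and the other three angles have the same sign. The only restriction in (\ref{eq:main}) beyond (\ref{eq:pairs}) is now
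\begin{equation}
\label{eq:three}
\arcsin\frac{|C_m|}{\delta A_m\delta B_m}
+\arcsin\frac{|C_m|}{\delta A_m\Delta B_m}
+\arcsin\frac{|C_m|}{\Delta A_m\delta B_m}\leq\pi .
\end{equation}
The relations (\ref{eq:pairs}) alone would allow this sum to reach $3\pi/2$. In fact, no two of them can be saturated together.

Two examples illustrate the difference. If the resolutions are optimal, $\delta A_m\delta B_m=|C_m|$, the last two angles in (\ref{eq:three}) add up to at most $\pi/2$. This is equivalent to
\begin{equation}
\label{eq:circle}
\frac{\delta A_m^2}{\Delta A_m^2}+\frac{\delta B_m^2}{\Delta B_m^2}\leq1,
\end{equation}
whereas (\ref{eq:pairs}) only bounds each term by one. As $\Delta A_m$ approaches $\delta A_m$, the necessary disturbance $\Delta B_m$ diverges. The factor gained in (\ref{eq:improved}) is thus unbounded.

As a second example, take the Pauli operators $\hat A=\hat\sigma_x$ and $\hat B=\hat\sigma_y$, and let $\hat M_m=\mathrm{diag}(\cos\chi,\sin\chi)$ with $0<\chi<\pi/4$. Both resolutions are one, both disturbances are $\sqrt2(\cos\chi-\sin\chi)$, and $C_m=C_m'=\cos2\chi$. The three angles are $\pi/2-2\chi$, $\pi/4+\chi$, and $\pi/4+\chi$. This measurement lies exactly on the limit (\ref{eq:three}), although it saturates none of the relations (\ref{eq:pairs}).

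\section{Application to quadrature measurements and teleportation}
\label{sec:cv}

For the quadratures of a field mode, $[\hat x,\hat y]=i/2$ and $C_m=C_m'=1/4$. Suppose that $T_m$ and the four uncertainties are finite. The kernels $\langle x_f|\hat M_{mk}|x_i\rangle$ are then two-mode wave functions, and the vectors (\ref{eq:vectors}) result from applying linear combinations of quadratures to them. For such operators, Eq.~(\ref{eq:im}) holds on the intersection of their domains, as follows by differentiating the Weyl relations. The derivation above therefore applies. Omitting the index $m$, the result is
\begin{equation}
\label{eq:cv}
\arcsin\frac{1}{4\,\delta x\,\delta y}
+\arcsin\frac{1}{4\,\delta x\,\Delta y}
+\arcsin\frac{1}{4\,\Delta x\,\delta y}\leq\pi,
\end{equation}
where it is understood that no argument may exceed one.

The same relation limits the performance of a complete device. Consider any measurement with two readouts $x_m,y_m$ and an output mode. Let $\delta x(\sigma)$ be the supremum of the root mean square deviation of $x_m$ from $\xi$, taken over all $\xi$ and all input states with $\langle(\hat x-\xi)^2\rangle\leq\sigma^2$. Let $\Delta x(\sigma)$ be the corresponding supremum for the output quadrature, and define $\delta y(\sigma)$ and $\Delta y(\sigma)$ likewise. The limits for $\sigma\to0$ are the calibration errors of Busch, Lahti, and Werner \cite{Bus13}, who proved $\delta x\,\Delta y\geq1/4$. Assume that all four limits are finite, so that the suprema are finite for small $\sigma$.

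Test states for both quadratures can be generated from one two-mode squeezed vacuum of the input and a reference $R$, as is customary in quantum cryptography \cite{Gro03}. For a squeezing parameter $r$, let $\tau=\tanh2r$ and $\sigma^2=1/(4\cosh2r)$. A measurement of $\hat x_R$ prepares an input in which $\hat x$ has mean $\tau x_R$ and variance $\sigma^2$. A measurement of $\hat y_R$ prepares an input in which $\hat y$ has mean $-\tau y_R$ and the same variance. The device can be represented by an isometry from the input to the output mode and a meter with commuting pointer observables $\hat X,\hat Y$ \cite{Oza84}. If $\Psi$ is the resulting total state, define
\begin{align}
u_1&=(\hat X-\tau\hat x_R)\Psi, & v_1&=(\hat Y+\tau\hat y_R)\Psi,\nonumber\\
u_2&=(\hat x_{\rm out}-\tau\hat x_R)\Psi, & v_2&=(\hat y_{\rm out}+\tau\hat y_R)\Psi .
\end{align}
Each squared length is an average of mean square deviations over admissible test states. Hence $\|u_1\|\leq\delta x(\sigma)$, $\|u_2\|\leq\Delta x(\sigma)$, $\|v_1\|\leq\delta y(\sigma)$, and $\|v_2\|\leq\Delta y(\sigma)$. Since the reference has finite variances, $\Psi$ lies in the domain of each operator involved.

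The only nonzero commutators are $[\hat x_R,\hat y_R]=[\hat x_{\rm out},\hat y_{\rm out}]=i/2$. Equations (\ref{eq:products}) therefore hold with $\tau^2/4$ and $1/4$ in place of $C_m$ and $C_m'$. In this case $\alpha_{22}<0$, so the quadrilateral inequality gives $\alpha_{11}+\alpha_{12}+\alpha_{21}\leq\pi$. Replacing the lengths by their upper bounds only lowers these three angles. The limit $r\to\infty$ then proves (\ref{eq:cv}) for the calibration errors. No linearity or symmetry of the device has been assumed.

Every combination allowed by (\ref{eq:cv}) can be realized by continuous variable teleportation \cite{Bra98} with a suitable state of two resource modes. The readouts and the output of this process are
\begin{align}
x_m&=\hat x-\hat x_1, & y_m&=\hat y+\hat y_1,\nonumber\\
\hat x_{\rm out}&=\hat x+(\hat x_2-\hat x_1), & \hat y_{\rm out}&=\hat y+(\hat y_1+\hat y_2).
\end{align}
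The added terms are independent of the input. For a resource with zero means, the calibration errors are thus
\begin{equation}
\label{eq:resource}
\delta x^2=\langle\hat x_1^2\rangle,\quad
\delta y^2=\langle\hat y_1^2\rangle,\quad
\Delta x^2=\langle(\hat x_2-\hat x_1)^2\rangle,\quad
\Delta y^2=\langle(\hat y_1+\hat y_2)^2\rangle .
\end{equation}
These are also the uncertainties of each outcome. For a resource $\sum_k|\phi_k\rangle\langle\phi_k|$, the measurement operators have kernels proportional to $e^{2iy_m(x_f-x_i)}\phi_k(x_i-x_m,x_f-x_m)$. The vectors $u_1,v_1,u_2,v_2$ of Eq.~(\ref{eq:vectors}) are then obtained by applying $-\hat x_1$, $\hat y_1$, $\hat x_2-\hat x_1$, and $\hat y_1+\hat y_2$ to $\phi_k$. Appendix~\ref{app:construct} gives a Gaussian resource with the moments (\ref{eq:resource}) whenever (\ref{eq:cv}) holds. {\it Relation (\ref{eq:cv}) therefore describes exactly the attainable finite uncertainties of the quadratures, both for single outcomes and for calibration errors.}

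In the symmetric case $\delta x=\delta y=\delta$ and $\Delta x=\Delta y=\Delta$, the relation reduces to $\Delta^2\geq2\delta^2-2\sqrt{\delta^4-1/16}$, which is the known trade-off of Refs.~\cite{And06,Sab07}. Its endpoint $\delta^2=1/4$, $\Delta^2=1/2$ is the classical teleportation example of Ref.~\cite{Hof03}.

The asymmetric cases limit an eavesdropper who must measure before the signal quadrature is announced. For observed disturbances with $\Delta x\,\Delta y\leq1/4$, the product relations would permit $\delta x=1/(4\Delta y)$ together with $\delta y=1/(4\Delta x)$. According to (\ref{eq:cv}), the first of these values forces
\begin{equation}
\delta y^2\geq\frac{1}{16\,\Delta x^2}+\Delta y^2 ,
\end{equation}
and this bound can be attained.

\section{Application to communication with qubits}
\label{sec:qubit}

Let $\hat A=\vec n_A\cdot\vec\sigma$ and $\hat B=\vec n_B\cdot\vec\sigma$, with signs chosen so that the unit vectors $\vec n_A$ and $\vec n_B$ enclose an angle $\gamma\leq\pi/2$. The most informative outcomes have Bloch vectors in the plane of these two axes. For them $C_m=0$, and (\ref{eq:old}) is empty. The eigenstate tests can then be evaluated by the conditional entropies of Ref.~\cite{Bus14},
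\begin{equation}
N=H(A_i|m),\qquad D=\min H(B_i|B_f).
\end{equation}
The minimum is taken over all corrections, that is, over quantum channels that may depend on $m$ and that act before the final measurement of $\hat B$. Since a correction can be included in the operators $\hat M_{mk}$ without changing $N$, it is sufficient to bound $H(B_i|B_f)$ for all measurements. The relevant functions are
\begin{equation}
h(z)=-\frac{1+z}{2}\log_2\frac{1+z}{2}-\frac{1-z}{2}\log_2\frac{1-z}{2},
\qquad E(z)=h\big(\sqrt{1-z^2}\big).
\end{equation}
The function $h$ is even and concave, and it decreases on $[0,1]$. The function $E$ is increasing and convex on $[0,1]$, as the derivatives in Appendix~\ref{app:qubit} show.

Following Ref.~\cite{Hof03}, the sequence of $m$ and $B_f=\pm1$ can be treated as one measurement on the input, with
\begin{equation}
\sum_k\hat M_{mk}^\dagger|B_f\rangle\langle B_f|\hat M_{mk}
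=w_{mf}\,(\hat1+\vec r_{mf}\cdot\vec\sigma).
\end{equation}
Positivity and completeness require $w_{mf}\geq0$, $|\vec r_{mf}|\leq1$, $\sum w_{mf}=1$, and $\sum w_{mf}\vec r_{mf}=0$. Define $q_f=\sum_mw_{mf}$ and $q_f\vec r_f=\sum_mw_{mf}\vec r_{mf}$. Bayes' rule gives
\begin{equation}
\label{eq:D}
H(B_i|B_f)=\sum_fq_f\,h(\vec n_B\cdot\vec r_f).
\end{equation}
The noise is limited by the same two vectors,
\begin{equation}
\label{eq:N}
N\geq\sum_{m,f}w_{mf}\,h(\vec n_A\cdot\vec r_{mf})
\geq\sum_{m,f}w_{mf}\,E(|\vec n_A\times\vec r_{mf}|)
\geq\sum_fq_f\,E(|\vec n_A\times\vec r_f|).
\end{equation}
The first step uses the concavity of $h$, the second uses $|\vec r_{mf}|\leq1$, and the third uses the convexity of $E(|\vec n_A\times\vec r|)$ in $\vec r$. The last two steps are the argument behind the qubit formula for the coherence of formation \cite{Yua15}, which parallels Wootters' formula for entanglement \cite{Woo98}.

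If one of the $q_f$ vanishes, then $H(B_i|B_f)=1$. Otherwise, the condition $\sum_fq_f\vec r_f=0$ shows that the two vectors have the form $\vec r$ and $-\lambda\vec r$, with weights $\lambda/(1+\lambda)$ and $1/(1+\lambda)$ and $0<\lambda\leq1$. Write $|\vec n_B\cdot\vec r|=\cos\theta_0$ and $|\vec n_A\times\vec r|=\sin\beta$, with both angles in $[0,\pi/2]$. Since $|\vec n_A\cdot\vec r|\leq\cos\beta$, a decomposition parallel and perpendicular to $\vec n_A$ gives
\begin{equation}
\cos\theta_0\leq\cos\gamma\cos\beta+\sin\gamma\sin\beta=\cos(\gamma-\beta).
\end{equation}
With $\theta=\min\{\theta_0,\gamma\}$, it follows that $\beta\geq\gamma-\theta$ and $\cos\theta_0\leq\cos\theta$. Equations (\ref{eq:D}) and (\ref{eq:N}) now imply
\begin{equation}
\label{eq:region}
N\geq\frac{E\big(\lambda\sin(\gamma-\theta)\big)+\lambda E\big(\sin(\gamma-\theta)\big)}{1+\lambda},
\qquad
D\geq\frac{h(\lambda\cos\theta)+\lambda h(\cos\theta)}{1+\lambda}
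\end{equation}
for some $0\leq\theta\leq\gamma$ and $0\leq\lambda\leq1$. The value $\lambda=0$ covers the case of a vanishing $q_f$.

Conversely, choose any such $\theta$ and $\lambda$. Let $\vec n$ be the unit vector between $\vec n_B$ and $\vec n_A$ at an angle $\theta$ from $\vec n_B$. The line through $-\lambda\vec n$ parallel to $\vec n_A$ meets the unit sphere in points $\vec n_\pm$, so that $-\lambda\vec n=\mu_+\vec n_++\mu_-\vec n_-$ with probabilities $\mu_\pm$. The three positive operators
\begin{equation}
\frac{\lambda}{1+\lambda}(\hat1+\vec n\cdot\vec\sigma),\qquad
\frac{\mu_\pm}{1+\lambda}(\hat1+\vec n_\pm\cdot\vec\sigma)
\end{equation}
sum to $\hat1$ and define a measurement. Let the output be the eigenstate $B=+1$ after the first outcome and $B=-1$ after the other two. Since $|\vec n_A\times\vec n_\pm|=\lambda\sin(\gamma-\theta)$, the entropies $N$ and $H(B_i|B_f)$ equal the right sides of (\ref{eq:region}). {\it A qubit measurement with noise at most $N$ and disturbance at most $D$ therefore exists if and only if (\ref{eq:region}) holds for some $\theta$ and $\lambda$, and three outcomes are always sufficient.} The convex hull bound of Ref.~\cite{Abb16} determines this boundary when the entropic preparation region is convex, which is reported there for $\cos\gamma\gtrsim0.391$. The present result holds at every angle.

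For complementary observables, $\gamma=\pi/2$, the remaining optimization can be completed analytically. Appendix~\ref{app:qubit} shows that any pair $(\theta,\lambda)$ can be replaced by one with $\theta=0$ that has the same disturbance and no greater noise. The exact lower boundary is thus
\begin{equation}
\label{eq:AB}
N=\frac{\lambda+h\big(\sqrt{1-\lambda^2}\big)}{1+\lambda},\qquad
D=\frac{h(\lambda)}{1+\lambda},\qquad 0\leq\lambda\leq1 .
\end{equation}
This is the curve that Abbott and Branciard obtained from their three-outcome measurements and conjectured to be optimal \cite{Abb16}. The previously proved bound is $N+D\geq1$ \cite{Bus14}. At $\lambda=1/2$, for instance, a disturbance of $D\approx0.54$ requires a noise of at least about $0.57$, where the linear bound requires only about $0.46$. It also follows that no choice of outcomes or corrections can outperform the ideal measurements targeted in the neutron experiment of Ref.~\cite{Spo21}.

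\section{Conclusions}

The resolutions and disturbances of a measurement outcome are the lengths of four vectors whose mutual angles are constrained by the commutator. This geometry leads to the arcsine relation (\ref{eq:main}), which contains the product relations of Ref.~\cite{Hof03} and is the strongest universal relation between the quantities involved. For quadratures, it identifies all attainable combinations of finite errors and disturbances, and each of them can be realized by teleportation. For a fixed pair of finite dimensional observables, the spectra may impose additional restrictions.

For qubits, the same eigenstate tests lead to an exact entropic trade-off at every angle between the observables. Three outcomes suffice to reach it, and for complementary observables it coincides with the conjectured curve (\ref{eq:AB}). The entropic boundary for observables with more than two eigenvalues is not determined by the present argument.

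\appendix

\section{Construction of measurements with prescribed uncertainties}
\label{app:construct}

Suppose that six numbers satisfy (\ref{eq:main}), and omit the index $m$. The first step is to find unit vectors in $\mathbb R^3$ with $\vec e_i\cdot\vec f_j=c_{ij}$. If $\vec e_1$ and $\vec e_2$ enclose an angle $\omega$, a unit vector $\vec f_j$ at the angles $\theta_{1j}$ and $\theta_{2j}$ from them exists if and only if
\begin{equation}
|\theta_{1j}-\theta_{2j}|\leq\omega\leq
\min\{\theta_{1j}+\theta_{2j},\;2\pi-\theta_{1j}-\theta_{2j}\}.
\end{equation}
For $j=1,2$, these are two nonempty intervals in $[0,\pi]$. They intersect if the lower end of each does not exceed the upper end of the other. With $\theta_{ij}=\pi/2-\alpha_{ij}$, these eight linear conditions are precisely the angle inequalities in (\ref{eq:main}). The vectors therefore exist. Now define
\begin{equation}
\vec a_1=\delta A\,\vec e_1,\quad
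\vec a_2=\vec a_1-\Delta A\,\vec e_2,\quad
\vec b_1=\delta B\,\vec f_1,\quad
\vec b_2=\vec b_1-\Delta B\,\vec f_2 .
\end{equation}
By Eq.~(\ref{eq:c}),
\begin{equation}
\label{eq:ab}
\vec a_1\cdot\vec b_1=C,\qquad
\vec a_2\cdot\vec b_2=-C',\qquad
\vec a_1\cdot\vec b_2=\vec a_2\cdot\vec b_1=0 .
\end{equation}

For the quadratures, $C=C'=1/4$. Take three auxiliary modes in the vacuum state, and collect their quadrature operators in the vectors $\vec x$ and $\vec y$. Equation (\ref{eq:ab}) shows that
\begin{equation}
\hat x_1=2\,\vec a_1\cdot\vec x,\quad
\hat y_1=2\,\vec b_1\cdot\vec y,\quad
\hat x_2=2\,\vec a_2\cdot\vec x,\quad
\hat y_2=-2\,\vec b_2\cdot\vec y
\end{equation}
obey the commutation relations of two separate modes. The state of these modes is Gaussian with zero means. Since each vacuum quadrature has variance $1/4$, the four moments in Eq.~(\ref{eq:resource}) are $|\vec a_1|^2$, $|\vec b_1|^2$, $|\vec a_1-\vec a_2|^2$, and $|\vec b_1-\vec b_2|^2$. These are the prescribed values.

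For general $C$ and $C'$, a finite dimensional realization follows from a variant of Tsirelson's construction with anticommuting operators \cite{Tsi87}. Take three fermionic modes $\hat d_n$ with vacuum $|0\rangle$ and parity operator $\hat\Gamma$. For $\vec w\in\mathbb R^3$, let
\begin{equation}
\hat q(\vec w)=\sum_nw_n(\hat d_n^\dagger+\hat d_n),\quad
\hat p(\vec w)=i\sum_nw_n(\hat d_n^\dagger-\hat d_n),\quad
|\vec w\rangle=\sum_nw_n\hat d_n^\dagger|0\rangle .
\end{equation}
The anticommutator of two operators $\hat q$, or of two operators $\hat p$, is twice the scalar product of their arguments. Every $\hat q$ anticommutes with every $\hat p$, and both anticommute with $\hat\Gamma$. The operators
\begin{equation}
\hat A_1=\hat q(\vec a_1),\quad
\hat B_1=-\hat p(\vec b_1),\quad
\hat A_2=i\hat\Gamma\hat p(\vec a_2),\quad
\hat B_2=i\hat\Gamma\hat q(\vec b_2)
\end{equation}
are therefore Hermitian, and by Eq.~(\ref{eq:ab}) each of the first two commutes with each of the last two. Their action on the vacuum is $\hat A_j|0\rangle=|\vec a_j\rangle$ and $\hat B_j|0\rangle=-i|\vec b_j\rangle$.

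By the structure theorem for finite dimensional $*$-algebras, the Fock space is a direct sum $\bigoplus_l\mathcal H_l\otimes\mathcal H_l'$, where $\hat A_1,\hat B_1$ act on the first factors and $\hat A_2,\hat B_2$ act on the second. It is thus an invariant subspace of $\mathcal H\otimes\mathcal H'$, with $\mathcal H=\bigoplus_l\mathcal H_l$ and $\mathcal H'=\bigoplus_l\mathcal H_l'$. Expand $|0\rangle=\sum_{i,f}M_{fi}|i\rangle|f\rangle$ in a product basis. On the system space $\mathcal H\oplus\mathcal H'$, define
\begin{equation}
\hat M=\sum_{i,f}M_{fi}|f\rangle\langle i|,\qquad
\hat A=\hat A_1^T\oplus\hat A_2,\qquad
\hat B=\hat B_1^T\oplus\hat B_2 .
\end{equation}
Since $\tr\{\hat M^\dagger\hat M\}=1$, the operators $\hat M$ and $(\hat1-\hat M^\dagger\hat M)^{1/2}$ form a measurement. The correspondence between operators and vectors used here preserves inner products. It maps $\hat M\hat A$ to $\hat A_1|0\rangle$ and $\hat A\hat M$ to $\hat A_2|0\rangle$, and likewise for $\hat B$. These vectors are orthogonal to $|0\rangle$, so both estimates vanish. The vectors (\ref{eq:vectors}) become
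\begin{equation}
u_1=-\delta A\,|\vec e_1\rangle,\quad
u_2=-\Delta A\,|\vec e_2\rangle,\quad
v_1=i\,\delta B\,|\vec f_1\rangle,\quad
v_2=i\,\Delta B\,|\vec f_2\rangle .
\end{equation}
By Eqs.~(\ref{eq:lengths}) and (\ref{eq:products}), the outcome $\hat M$ has the six prescribed values.

\section{Derivation of the boundary for complementary qubit observables}
\label{app:qubit}

For $\gamma=\pi/2$, set $t=\cos\theta$, $s=\lambda t$, and $J=1-h$. If $s=0$, the right sides of (\ref{eq:region}) are $0$ and $1$, which is the point $\lambda=0$ of (\ref{eq:AB}). Otherwise, they are $\bar E(s,t)$ and $1-\bar J(s,t)$, where
\begin{equation}
\bar F(s,t)=\frac{tF(s)+sF(t)}{s+t}\qquad(F=E,J).
\end{equation}
The curve (\ref{eq:AB}) corresponds to $t=1$. It remains to show that a point with $0<s\leq t<1$ can be moved to $t=1$ at constant $\bar J$ without increasing $\bar E$.

With $\zeta=\sqrt{1-z^2}$, the derivatives on $0<z<1$ are
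\begin{equation}
J'=\frac{\artanh\,z}{\ln2},\quad
J''=\frac{1}{\zeta^2\ln2},\quad
E'=\frac{z\,\artanh\,\zeta}{\zeta\ln2},\quad
E''=\frac{\artanh\,\zeta-\zeta}{\zeta^3\ln2}.
\end{equation}
All of them are positive, and $F$ and $F'$ tend to zero for $z\to0$. The ratio
\begin{equation}
\rho(z)=\frac{E''(z)}{J''(z)}=\frac{\artanh\,\zeta}{\zeta}-1
=\sum_{n=1}^\infty\frac{(1-z^2)^n}{2n+1}
\end{equation}
is decreasing, with an integrable logarithmic singularity at $z=0$.

Differentiation gives $\partial_s\bar F=tP_F/(s+t)^2$ and $\partial_t\bar F=sQ_F/(s+t)^2$, where
\begin{align}
P_F&=(s+t)F'(s)+F(t)-F(s)=\int_0^tg_1(z)F''(z)\,dz,\nonumber\\
Q_F&=(s+t)F'(t)+F(s)-F(t)=\int_0^tg_2(z)F''(z)\,dz .
\end{align}
The integral forms follow from $F'(0)=0$ and $F(t)-F(s)=(t-s)F'(s)+\int_s^t(t-z)F''(z)\,dz$. Their weights are
\begin{equation}
(g_1,g_2)=
\begin{cases}
(2t,\;2s) & \text{for } 0<z<s,\\
(t-z,\;s+z) & \text{for } s<z<t .
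\end{cases}
\end{equation}
In particular, $P_F$ and $Q_F$ are positive. The ratio $g=g_1/g_2$ equals $t/s$ below $s$, drops to $(t-s)/(2s)$ at $s$, and decreases from there. Thus $g$ and $\rho$ are both nonincreasing. With the positive measure $d\nu=g_2J''dz$, Chebyshev's integral inequality gives
\begin{equation}
\label{eq:cheb}
P_EQ_J-P_JQ_E=\frac12\int_0^t\!\!\int_0^t
\big(g(z)-g(z')\big)\big(\rho(z)-\rho(z')\big)\,d\nu(z)\,d\nu(z')\geq0 .
\end{equation}

The function $\bar J$ is continuous, increases strictly in both arguments, and vanishes at $s=0$. As $t$ is raised towards one, there is therefore a unique positive $s(t)$ that keeps $\bar J$ constant. By the implicit function theorem, $ds/dt=-sQ_J/(tP_J)<0$, so the ordering $s\leq t$ is preserved. Along this path, Eq.~(\ref{eq:cheb}) gives
\begin{equation}
\frac{d\bar E}{dt}=\frac{s}{(s+t)^2}\;\frac{P_JQ_E-P_EQ_J}{P_J}\leq0 .
\end{equation}
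The monotonic function $s(t)$ has a limit for $t\to1$. By continuity, this limit defines a point of (\ref{eq:AB}) with the same $\bar J$ and no greater $\bar E$. Finally, $\bar E(s,1)$ and $\bar J(s,1)$ both increase strictly with $s$, so no point of (\ref{eq:AB}) improves on another. The whole curve is therefore optimal.

\end{document}
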